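\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mand}{\ \&\ }
\newcommand{\pu}{\mathbf{u}}
\newcommand{\pv}{\mathbf{v}}
\newcommand{\pw}{\mathbf{w}}
\newcommand{\nj}{\mathbf{j}}
\newcommand{\nk}{\mathbf{k}}
\newcommand{\cm}{\mathbf{m}}
\newcommand{\Ineq}{\mathsf{Ineq}}
\newcommand{\MV}{\mathsf{MVTree}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Inverse correspondence for LE-logics via a single rewriting rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

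\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Palmigiano and Panettiere's generalization of Kracht's theorem to the logics of normal lattice expansions. One rewriting rule, justified by two substitutions, turns very simple Sahlqvist inequalities with residuals into inductive inequalities without them, and also performs the converse translation. The proof does not use the algorithm ALBA. It also shows that the ordering conditions in the definition of inverse correspondents can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The present paper concerns the converse of Sahlqvist theory for \emph{LE-logics}, the logics of normal, not necessarily distributive, lattice expansions. The problem is to recognize from the shape of a first order condition that it is defined by an inductive axiom, and to compute that axiom.

In classical modal logic, this problem was solved by Kracht \cite{Kracht} for Sahlqvist formulas, and by Kikot \cite{Kikot} for the monadic inductive formulas of Goranko and Vakarelov \cite{GV}. Inductive formulas have Sahlqvist equivalents in the tense language \cite{GV}. Conradie and Panettiere \cite{CPan} based a second solution on this fact, and their approach was extended to distributive lattice expansions in \cite{DLE}. Palmigiano and Panettiere \cite{PP} then treated an arbitrary LE-language $\LL$. They define a class of first order sentences, the \emph{inverse correspondents}, and prove that each of them is effectively equivalent, on perfect algebras, to an inductive $\LL$-inequality.

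Their proof has two stages. The first turns the sentence into a very simple Sahlqvist inequality in the language $\LL^*$, which adds all residuals to $\LL$. The second, and harder, stage removes the residuals. To this end, the subterms which could have arisen as minimal valuations in a run of the algorithm ALBA \cite{CP} are located with the help of an order on the variables. The leaves are then ordered and grouped into equivalence classes. One round of applications of the Ackermann lemma extracts the subterms, and another eliminates the original variables. The translation in the opposite direction is a separate argument, based on an analysis of the output of ALBA.

We replace both arguments by one rule, which we call \emph{transposition} (Lemma \ref{lem:transposition}). It replaces a subterm by a fresh variable, and attaches the residual of that subterm to an old variable. \emph{The old variable is kept}, so it never has to be solved for, and no order on the old variables is needed. The rule mentions neither the base language nor an order type on the variables, and for this reason it serves in both directions. The only hypothesis left is that from each residual there is a path to a variable along which residuation leads back into $\LL$. We call this property \emph{safety}. Safe correspondents properly include the inverse correspondents of \cite{PP}, and they define exactly the same classes of perfect algebras as inductive inequalities (Theorem \ref{thm:main}).

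Several ingredients come from earlier work. Safety, including its name, adapts Kikot's \emph{safe expressions} \cite{Kikot}, which likewise involve no order on variables, and which he realizes as minimal valuations by giving subexpressions their own variables. The division into two stages is that of \cite{CPan,DLE,PP}. Lemmas \ref{lem:path} and \ref{lem:approx} are standard in unified correspondence \cite{CP}, and Lemma \ref{lem:disjuncts} condenses the compaction and flattening procedures of \cite{PP}; we prove all three. The justification of transposition is a monotonicity argument of the kind that goes back to Ackermann \cite{Ack}, and changes of variables have been used in correspondence theory before, for instance in \cite{CGV}.

\paragraph{Structure of the paper.} Section \ref{sec:informal} shows the rule at work on an example. Section \ref{sec:prelim} contains the definitions. Section \ref{sec:transposition} proves that the rule is sound and applies it in both directions. Section \ref{sec:inverse} passes between inequalities and first order sentences, and proves the main theorem. Section \ref{sec:examples} gives examples concerning its hypotheses, and Section \ref{sec:conclusions} concludes.

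\section{Informal illustration of transposition}
\label{sec:informal}

Let $\LL$ have the single connective $\bs$, and let $\circ$ be its residual, so that $x\circ y\leq z$ iff $y\leq x\bs z$. We wish to remove $\circ$ from the following inequality, which is the running example of \cite[Section 2]{PP}:
\begin{equation}\label{eq:ex1}
p\leq q\bs\big(r\bs((r\circ q)\circ(r\circ p))\big).
\end{equation}
Replace the subterm $r\circ q$ by a fresh variable $a$, and the other occurrence of $q$ by $q\wedge(r\bs a)$:
\begin{equation}\label{eq:ex2}
p\leq (q\wedge(r\bs a))\bs\big(r\bs(a\circ(r\circ p))\big).
\end{equation}
Substituting $r\circ q$ for $a$ in \eqref{eq:ex2} gives back \eqref{eq:ex1}, because $q\leq r\bs(r\circ q)$. Substituting $q\wedge(r\bs a)$ for $q$ in \eqref{eq:ex1} gives an inequality which implies \eqref{eq:ex2}, because $r\circ(q\wedge(r\bs a))\leq a$. So the two are valid in the same algebras. The same move, applied to $a\circ(r\circ p)$ and $p$, produces
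\[
p\wedge(r\bs(a\bs b))\leq (q\wedge(r\bs a))\bs(r\bs b).
\]
Here $p$ and $q$ can be set to $\top$, which leaves the Frege axiom $r\bs(a\bs b)\leq(r\bs a)\bs(r\bs b)$.

The move also leads back. Applied to the subterm $r\bs a$ of the Frege axiom, it replaces this subterm by a fresh variable $q$, and the other occurrence of $a$ by $a\vee(r\circ q)$.

\section{Preliminaries}
\label{sec:prelim}

Apart from safety, the notions below are those of \cite{PP}, written with signs so that dual cases need not be treated separately. Numbered references to \cite{PP} are to its arXiv version.

\subsection{Languages, algebras and signs}

The signs $+$ and $-$ multiply as $\pm1$. We write $\leq^+$ for $\leq$ and $\leq^-$ for $\geq$. The symbols $\wedge^s,\vee^s,\top^s$ denote the meet, join and top of the order $\leq^s$.

An \emph{LE-language} $\LL$ has proposition variables, the symbols $\wedge,\vee,\top,\bot$, and two disjoint sets $\FF$ and $\GG$ of connectives. An $n$-ary connective $h$ has an order type $\varepsilon_h\in\{+,-\}^n$. Put $s_h=+$ for a connective of type $\GG$ and $s_h=-$ for one of type $\FF$. The language $\LL^*\supseteq\LL$ contains a \emph{residual} $h^k$ of each $h$ in each coordinate $k$, with
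\begin{equation}\label{eq:types}
s_{h^k}=-s_h\varepsilon_h(k),\qquad \varepsilon_{h^k}(k)=\varepsilon_h(k),\qquad \varepsilon_{h^k}(l)=-\varepsilon_h(k)\varepsilon_h(l)\quad(l\neq k).
\end{equation}
It is closed under residuals: $(h^k)^k=h$, and for $l\neq k$, $(h^k)^l$ is $h^l$ with the arguments $k$ and $l$ exchanged. Some residuals may belong to $\LL$. The connectives outside $\LL$, and the nodes which they label, are called \emph{new}.

A \emph{residuated algebra} is a bounded lattice with an operation for each connective of $\LL^*$, monotone or antitone in each coordinate according to its order type, such that
\begin{equation}\label{eq:res}
y\leq^{s_h} h(a_1,\dots,x,\dots,a_n)\quad\text{iff}\quad h^k(a_1,\dots,y,\dots,a_n)\leq^{s_h\varepsilon_h(k)}x,
\end{equation}
where $x$ and $y$ stand in coordinate $k$. A \emph{perfect algebra} is a complete residuated algebra which is join-generated by the set $X^+$ of its completely join-irreducible elements and meet-generated by the set $X^-$ of its completely meet-irreducible elements. These are the perfect LEs of \cite{PP} with their residuals named, since on a complete lattice the complete distribution laws are equivalent to the existence of residuals.

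The \emph{signed tree} $s\cdot t$ is the syntax tree of the term $t$ with sign $s$ at the root. The children of $\wedge$ and $\vee$ inherit the sign of their parent, and for the $k$-th child of $h$ this sign is multiplied by $\varepsilon_h(k)$. The signs in an inequality $\varphi\leq\psi$ are those of $+\cdot\varphi$ and $-\cdot\psi$. An immediate induction gives:
\begin{itemize}
\item[(M)] If an occurrence of a subterm has sign $r$ in $s\cdot t$, then $t$ is monotone in that occurrence, from $\leq^r$ to $\leq^s$. Hence a true inequality stays true if the value of an occurrence of sign $r$ is lowered in the order $\leq^r$.
\end{itemize}
A variable is \emph{uniform} in an inequality if all its occurrences have the same sign $r$. By (M), replacing it with $\top^r$ does not affect validity. We call this \emph{clearing} the variable.

Let $f$ and $g$ range over connectives of type $\FF$ and $\GG$, respectively. The nodes $+f$ and $-g$ are \emph{skeleton nodes}, the nodes $-f$ and $+g$ are \emph{PIA nodes}, and $+\wedge$ and $-\vee$ are \emph{meet nodes}. (In \cite{PP}, the first two kinds are called \emph{definite} skeleton and PIA nodes.) A \emph{path} runs from a node down to a variable leaf, and may consist of that leaf alone. It is a \emph{skeleton path} (resp.\ \emph{PIA path}) if all its other nodes are skeleton (resp.\ PIA) nodes. Its \emph{side terms} are the arguments of its nodes which it does not enter. An inequality is a \emph{skeleton in} $x_1,\dots,x_n$ if each $x_k$ occurs in it exactly once, at the end of a skeleton path from the root of one side.

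\subsection{Inductive, safe and crypto-inductive inequalities}

Given a sign $\varepsilon(p)$ for each variable $p$, an occurrence of $p$ is \emph{critical} if its sign is $\varepsilon(p)$. The path to it from the root is a \emph{critical branch}.

\begin{definition}\label{def:inductive}
An inequality without uniform variables is \emph{inductive} if, for some $\varepsilon$ and some strict order $<$ on the variables, every critical branch, ending in $p$ say, satisfies the following conditions:
\begin{enumerate}
\item read from the root, it consists of skeleton nodes, then meet nodes, and then a PIA path;
\item every variable occurrence in the side terms of this PIA path is non-critical, and its variable is $<p$.
\end{enumerate}
It is \emph{very simple Sahlqvist} if, moreover, each of these PIA paths is a single leaf.
\end{definition}

Conditions 1 and 2 are preserved by clearing, so uniform variables can be disposed of at the end of a construction. Note that in a very simple Sahlqvist inequality no critical leaf lies below a PIA node. Definition \ref{def:inductive} gives the \emph{refined} inductive inequalities with which \cite{PP} works. They are inductive in the sense of \cite{CP}, and distributing connectives over $\wedge$ and $\vee$ turns any inequality of that wider class into finitely many refined ones. Meet nodes are allowed on the critical branches of very simple inequalities, as in those computed in \cite[Theorem 5.8]{PP}.

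\begin{definition}\label{def:safe}
A PIA path is \emph{conservative} if $h^k\in\LL$ whenever the path passes from a node $h$ to its $k$-th child. A very simple Sahlqvist $\LL^*$-inequality is \emph{safe} if a conservative path starts at each of its new nodes.
\end{definition}

The next definition and lemma serve only to connect safety with the statements of \cite{PP}.

\begin{definition}[{\cite[Definitions 5.12 and 5.13]{PP}}]\label{def:crypto}
Fix $\varepsilon$ and a strict order $<$ on the variables. For a leaf $l$ labelled $p$, let $\MV(l)$ be the largest subtree containing $l$ such that (i) its path from the root to $l$ is conservative; (ii) it contains no critical leaf and no variable $>p$; (iii) its root is new; (iv) its root is not on the path to $l'$ in $\MV(l')$ for any leaf $l'$ to the left of $l$. If there is no such subtree, $\MV(l)$ is $l$ itself.

An $\LL^*$-inequality which is very simple Sahlqvist for $\varepsilon$ is \emph{crypto-inductive} if its critical branches have no new nodes and, for some $<$, each new node has a largest variable in its scope and lies on the path to $l$ in $\MV(l)$ for some non-critical leaf $l$.
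\end{definition}

\begin{lemma}\label{lem:crypto}
Every crypto-inductive inequality is safe. Conversely, a safe inequality is crypto-inductive if, for some strict order, each new node $N$ starts a conservative path to a leaf $l$ whose variable is strictly larger than those of all other variable leaves below $N$.
\end{lemma}
\begin{proof}
The first claim follows from (i). For the second, new nodes are PIA nodes, so no critical leaf lies below them. Thus the subtree at $N$ satisfies (i)--(iii) for $l$. If a leaf $l'$ violated (iv), then $l'$ would lie below $N$, and $\MV(l')$ would contain the larger variable at $l$, contrary to (ii). So $N$ belongs to $\MV(l)$.
\end{proof}

\subsection{Inverse correspondents}

A \emph{pure variable} of \emph{sort} $s$ ranges over $X^s$. Those of sort $+$ are the nominals $\nj,\nk,\dots$, and those of sort $-$ are the conominals $\cm,\dots$. When we say that an inequality is a skeleton in certain pure variables, we also require that the sign of each of them equal its sort. In a first order formula, signs are computed in the atomic inequalities and are reversed once for each antecedent of an implication in which the atom lies.

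\begin{definition}[{\cite[Definition 5.1]{PP}}]\label{def:disjunct}
Fix pure variables $\pu_1,\dots,\pu_n$ of sorts $s_1,\dots,s_n$, called \emph{parameters}. The (positive) \emph{inverse disjuncts} $\theta(\pv)$, with main variable $\pv$ of sort $s$, are generated as follows. Each comes with an $\LL^*$-term $T(\theta)$ in the parameters.
\begin{itemize}
\item[(D1)] $\pv\leq^s t$, for an $\LL^*$-term $t$ in the parameters. Here $T(\theta)=t$.
\item[(D2)] $\theta_1(\pv)\mand\cdots\mand\theta_m(\pv)$. Here $T(\theta)=T(\theta_1)\wedge^s\cdots\wedge^sT(\theta_m)$, which is $\top^s$ if $m=0$.
\item[(D3)] $\forall\overline\pw\,\big(\theta_1(\pw_1)\mand\cdots\mand\theta_m(\pw_m)\Rightarrow \pv\leq^s\chi(\overline\pw)\big)$, where the variables $\overline\pw$ are fresh, $\chi$ has no other variables, and $\pv\leq^s\chi$ is a skeleton in $\overline\pw$. Here $T(\theta)=\chi(T(\theta_1),\dots,T(\theta_m))$.
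\end{itemize}
\end{definition}

\begin{definition}[{\cite[Definitions 5.5 and 5.21]{PP}}]\label{def:corr}
A \emph{pre-inverse correspondent} is a sentence
\[
\Theta:\qquad \forall\overline\pu\,\big(\theta_1(\pu_1)\mand\cdots\mand\theta_n(\pu_n)\Rightarrow S(\overline\pu)\big),
\]
where the $\theta_k$ are inverse disjuncts, the inequality $S$ is a skeleton in $\overline\pu$, and every occurrence of $\pu_k$ in the antecedent has sign $-s_k$ in $\Theta$. Take proposition variables $p_1,\dots,p_n$, put $\xi_k=T(\theta_k)[\overline p/\overline\pu]$, and let
\[
\Ineq(\Theta)\ :=\ S(p_1\wedge^{s_1}\xi_1,\ \dots,\ p_n\wedge^{s_n}\xi_n),
\]
omitting the meetand $p_k$ if it occurs in no $\xi_l$. We call $\Theta$ an \emph{inverse correspondent} if $\Ineq(\Theta)$ is crypto-inductive, and a \emph{safe correspondent} if $\Ineq(\Theta)$ is safe.
\end{definition}

\begin{remark}\label{rem:conventions}
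In \cite{PP}, (D3) is written contrapositively and $\Theta$ as a disjunction, using \emph{negative} disjuncts, which are the negations of the positive ones. There, $t$ in (D1) must be a skeleton formula. We do not need this restriction, but the sentences we construct obey it. Up to redundant meetands, $\Ineq(\Theta)$ is the inequality computed in \cite[Theorem 5.8]{PP}. We have made explicit some conventions on which that computation relies: $S$ and $\chi$ are definite and contain each of their variables once, with the appropriate sort, and only the outermost variables serve as parameters, all subject to the sign condition. See also Example \ref{ex:conventions}.
\end{remark}

\section{Transposition}
\label{sec:transposition}

Throughout this section, two inequalities are \emph{equivalent} if they are valid in the same residuated algebras. Completeness of the lattice plays no role.

\subsection{The rule}

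We first iterate \eqref{eq:res} along a path.

\begin{lemma}\label{lem:path}
Let $\pi$ be a PIA path from the root of $s\cdot t$ to a leaf of sign $r$, and write $t(x)$ for $t$ with $x$ at this leaf. One can compute a term $t^\pi(y)$, built from a fresh variable $y$ and the side terms of $\pi$, such that in every residuated algebra
\begin{equation}\label{eq:path}
y\leq^s t(x)\quad\text{iff}\quad t^\pi(y)\leq^r x.
\end{equation}
In $(-r)\cdot t^\pi(y)$, the leaf $y$ has sign $-s$, the path to it is a PIA path, and its side terms are those of $\pi$ with unchanged signs. Each step of $\pi$ through coordinate $k$ of a connective $h$ corresponds to one step of this path, through coordinate $k$ of $h^k$.
\end{lemma}
\begin{proof}
If $\pi$ is a single leaf, put $t^\pi(y)=y$. Otherwise $t=h(\dots,t_k,\dots)$ with $s=s_h$, and $\pi$ continues as a path $\pi'$ in $t_k$, which has sign $s'=s\varepsilon_h(k)$. Put $t^\pi(y)=t_k^{\pi'}(h^k(\dots,y,\dots))$. Then \eqref{eq:path} follows from \eqref{eq:res} and the induction hypothesis. By the induction hypothesis, the node $h^k$ has sign $-s'$. By \eqref{eq:types}, it is therefore a PIA node, its $k$-th child has sign $-s$, and for $l\neq k$ its $l$-th child has sign $s\varepsilon_h(l)$, as in $s\cdot t$.
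\end{proof}

\begin{lemma}[Transposition]\label{lem:transposition}
Let $t$ be an occurrence of a subterm, of sign $s$, in an $\LL^*$-inequality $\Phi$. Let $\pi$ be a PIA path from the root of $t$ to an occurrence of $p$, and suppose that all occurrences of $p$ in $t$ have the same sign $r$ in $\Phi$. Let $q$ be a fresh variable. Then $\Phi$ is equivalent to its \emph{transpose along $\pi$}, which is obtained by replacing
\[
t\ \text{ with }\ q,\qquad\text{and every occurrence of $p$ of sign $-r$ with }\ p':=p\vee^r t^\pi(q).
\]
\end{lemma}
\begin{proof}
Write $t=t(p,p)$, where the first argument is the leaf of $\pi$ and the second stands for the occurrences of $p$ in the side terms. Let $\Phi[a,b,c]$ be $\Phi$ with $a$ in place of $t$, with $b$ at the remaining occurrences of $p$ of sign $r$, and with $c$ at those of sign $-r$. Thus $\Phi$ is $\Phi[t(p,p),p,p]$, and its transpose is $\Phi[q,p,p']$.

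If the transpose is valid, substitute $t(p,p)$ for $q$. Then $t^\pi(q)\leq^r p$ by \eqref{eq:path}, so $p'=p$, and we obtain $\Phi$.

If $\Phi$ is valid, substitute $p'$ for $p$ to obtain $\Phi[t(p',p'),p',p']$. Since $t^\pi(q)\leq^rp'$ and $p\leq^rp'$, we have $q\leq^s t(p',p)\leq^s t(p',p')$ by \eqref{eq:path} and (M). Now (M) gives $\Phi[q,p,p']$.
\end{proof}

The inserted nodes $\vee^r$ have sign $-r$, so they are meet nodes. The inserted copies of $t^\pi(q)$ also have sign $-r$, so their shape is the one described in Lemma \ref{lem:path}.

\subsection{From safe to inductive inequalities and back}

\begin{prop}\label{prop:forth}
Every safe inequality is effectively equivalent to an inductive $\LL$-inequality.
\end{prop}
\begin{proof}
Let $\Phi$ be safe, and very simple Sahlqvist for $\varepsilon$. Call its variables \emph{old}. Its new nodes are PIA nodes, so all variable leaves below them are non-critical. Visit the new nodes, ancestors before descendants. At each one which is not on a path already chosen, choose a conservative path starting there. The chosen paths cover the new nodes. They are pairwise disjoint, since two paths in a tree can meet only if one contains the first node of the other.

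List them as $\pi_1,\dots,\pi_n$ in the reverse order of choice, and transpose along them in this order, with fresh variables $q_1,\dots,q_n$. Extend $\varepsilon$ so that the occurrence of $q_i$ which replaces a subterm is non-critical. Let $q_1<\dots<q_n$, and put the old variables below $q_1$.

Step $i$ changes only the subterm at which $\pi_i$ starts and the critical leaves of the old variable in which $\pi_i$ ends. A later path does not start in this subterm, does not meet $\pi_i$, and has a non-critical leaf, so it remains intact. When step $i$ is reached, all chosen paths starting in the side terms of $\pi_i$ have been dealt with. These side terms are therefore $\LL$-terms whose variables are non-critical and smaller than $q_i$. In particular, Lemma \ref{lem:transposition} applies. It attaches a term $\rho_i$, by a meet node, to each critical leaf of one old variable. Since $\pi_i$ is conservative, $\rho_i$ is an $\LL$-term. By Lemma \ref{lem:path}, its only critical leaf is $q_i$, at the end of a PIA path with the side terms just described. Later steps do not change $\rho_i$.

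After step $n$ no new node is left. Every critical branch is a critical branch of $\Phi$, possibly prolonged by meet nodes and then by the PIA path of some $\rho_i$. So the conditions of Definition \ref{def:inductive} hold, and it remains to clear the uniform variables.
\end{proof}

\begin{prop}\label{prop:back}
Every inductive $\LL$-inequality is effectively equivalent to a crypto-inductive inequality in which each variable has exactly one critical occurrence.
\end{prop}
\begin{proof}
Let $\Phi$ be inductive for $\varepsilon$ and $<$, where we may take $<$ to be linear. List the PIA paths of its critical branches as $\pi_1,\dots,\pi_n$, so that their variables satisfy $p_1\geq\dots\geq p_n$. Let $\alpha_i$ be the subterm at which $\pi_i$ starts. These subterms are disjoint, since each contains just one critical leaf. Transpose along $\pi_1,\dots,\pi_n$ in this order, with fresh variables $q_1,\dots,q_n$. This time, extend $\varepsilon$ so that the occurrence of $q_i$ which replaces $\alpha_i$ is critical.

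Step $i$ attaches the term $\lambda_i=\alpha_i^{\pi_i}(q_i)$ to each non-critical occurrence of $p_i$. No $\alpha_j$ with $j\geq i$ contains such an occurrence, because its non-critical variables are $<p_j\leq p_i$. So Lemma \ref{lem:transposition} applies, and the later $\alpha_j$ remain intact. By Lemma \ref{lem:path}, $\lambda_i$ has no critical leaf, and its new nodes lie on its path to $q_i$. This path is conservative, since $(h^k)^k=h$. Later steps change a copy of $\lambda_i$ only inside its side terms, by attaching copies of $\lambda_j$ with $j>i$.

After step $n$, the critical leaves are the $q_i$ which replaced the $\alpha_i$, and above them there are only skeleton and meet nodes. Clear the uniform variables. This removes all variables of $\Phi$, but no $q_i$ for which a copy of $\lambda_i$ is present. The result is very simple Sahlqvist. Each of its new nodes starts a conservative path to some $q_i$, and all other variable leaves below that node are labelled $q_j$ with $j>i$. Lemma \ref{lem:crypto} now applies with the order $q_1>\dots>q_n$.
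\end{proof}

\section{Inverse correspondence}
\label{sec:inverse}

From now on, equivalence refers to perfect algebras. The three lemmas below show that a pre-inverse correspondent is a first order notation for a very simple Sahlqvist inequality.

\begin{lemma}\label{lem:approx}
Let $S$ be a skeleton in $x_1,\dots,x_n$, which have signs $s_1,\dots,s_n$, and fix values for its other variables. For all elements $\overline a$ of a perfect algebra, $S(\overline a)$ holds iff $S(\overline u)$ holds for all $\overline u$ such that $u_k\in X^{s_k}$ and $u_k\leq^{s_k}a_k$ for each $k$.
\end{lemma}
\begin{proof}
A skeleton path becomes a PIA path when all signs are reversed. Hence, by \eqref{eq:path}, $S$ can be rewritten as $x_k\leq^{s_k}d$ for a term $d$ without $x_k$. Now $a_k\leq^{s_k}d$ iff $u\leq^{s_k}d$ for all $u\in X^{s_k}$ with $u\leq^{s_k}a_k$, because $a_k$ is the $\leq^{s_k}$-supremum of these $u$. Apply this for $k=1,\dots,n$ in turn.
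\end{proof}

\begin{lemma}\label{lem:disjuncts}
Let $\pv$ have sort $s$.
\begin{enumerate}
\item Under every assignment, an inverse disjunct $\theta(\pv)$ holds iff $\pv\leq^sT(\theta)$. Each occurrence of a parameter in $T(\theta)$ has the same sign in this inequality as it has in $\theta$.
\item For every $\LL^*$-term $t$ in the parameters, one can compute an inverse disjunct $\theta(\pv)$ with $T(\theta)=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We use induction on $\theta$; the cases (D1) and (D2) are immediate. In (D3), let $\pw_k$ have sort $r_k$. By the induction hypothesis, the antecedent says that $\pw_k\leq^{r_k}T(\theta_k)$ for all $k$. The terms $T(\theta_k)$ do not contain $\overline\pw$, so Lemma \ref{lem:approx} gives the equivalence. The term $T(\theta_k)$ has sign $-r_k$ in $\pw_k\leq^{r_k}T(\theta_k)$ and sign $r_k$ in $\pv\leq^sT(\theta)$. This matches the reversal of signs in an antecedent.

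2. We use recursion on $t$, for both sorts at once. If $t$ is $\top$, $\bot$ or a parameter of sort $-s$, use (D1). If $t=t_1\wedge^st_2$, use (D2). If $t=h(t_1,\dots,t_m)$ with $s_h=s$, use (D3) with $\chi=h(\overline\pw)$. In every other case, one of these three applies to $t$ and a fresh variable $\pw$ of sort $-s$, and gives some $\theta'(\pw)$. Then take $\forall\pw(\theta'(\pw)\Rightarrow\pv\leq^s\pw)$, which is an instance of (D3).
\end{proof}

\begin{lemma}\label{lem:pure}
Let $S(\overline\pu)$ be a skeleton in pure variables $\pu_1,\dots,\pu_n$ of sorts $s_1,\dots,s_n$, with no other variables. Let $P_1,\dots,P_n$ be disjoint finite sets of proposition variables, and put $\varepsilon(p)=s_k$ for $p\in P_k$. Let $\xi_1,\dots,\xi_n$ be terms in these variables such that no $s_k\cdot\xi_k$ has a critical leaf. Let $\eta_k$ be the $\wedge^{s_k}$-meet of $\xi_k$ and the members of $P_k$, and let $\xi_k^\circ$ result from $\xi_k$ by replacing, for each $l$, every $p\in P_l$ with $\pu_l$. Then the inequality $S(\eta_1,\dots,\eta_n)$ is equivalent to
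\begin{equation}\label{eq:pure}
\forall\overline\pu\,\big(\pu_1\leq^{s_1}\xi_1^\circ\mand\cdots\mand\pu_n\leq^{s_n}\xi_n^\circ\Rightarrow S(\overline\pu)\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $S(\overline\eta)$ is valid and that $\overline u$ satisfies the antecedent of \eqref{eq:pure}. Give every $p\in P_l$ the value $u_l$. Then $u_k\leq^{s_k}\eta_k$ for all $k$, so $S(\overline u)$ holds by (M).

Conversely, assume \eqref{eq:pure} and fix values for the proposition variables. By Lemma \ref{lem:approx}, it suffices to prove $S(\overline u)$ when $u_k\in X^{s_k}$ and $u_k\leq^{s_k}\eta_k$ for all $k$. For $p\in P_l$ we have $p\leq^{-s_l}u_l$, and $p$ occurs in $s_k\cdot\xi_k$ only with sign $-s_l$. So (M) gives $u_k\leq^{s_k}\xi_k\leq^{s_k}\xi_k^\circ(\overline u)$, and \eqref{eq:pure} yields $S(\overline u)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every LE-language $\LL$, the following statements hold on perfect algebras, and all the translations are effective.
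\begin{enumerate}
\item Every pre-inverse correspondent $\Theta$ is equivalent to the very simple Sahlqvist $\LL^*$-inequality $\Ineq(\Theta)$.
\item Every safe correspondent, and in particular every inverse correspondent, is equivalent to an inductive $\LL$-inequality. So is every crypto-inductive inequality.
\item Every inductive $\LL$-inequality is equivalent to a crypto-inductive inequality and to a safe correspondent.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Use the notation of Definition \ref{def:corr}, and put $\varepsilon(p_k)=s_k$. Let $P_k=\{p_k\}$ if $p_k$ occurs in some $\xi_l$, and $P_k=\varnothing$ otherwise. By Lemma \ref{lem:disjuncts}(1), $\Theta$ is equivalent to \eqref{eq:pure}, and the sign condition on $\Theta$ says that no $s_k\cdot\xi_k$ has a critical leaf. So $\Ineq(\Theta)$ is very simple Sahlqvist, and it is equivalent to $\Theta$ by Lemma \ref{lem:pure}.

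2. Crypto-inductive inequalities are safe by Lemma \ref{lem:crypto}. Apply item 1 and Proposition \ref{prop:forth}.

3. Let $\Psi$ be the crypto-inductive inequality given by Proposition \ref{prop:back}. Cut each of its branches just above the first node which is not a skeleton node. This writes $\Psi$ as $S(\eta_1,\dots,\eta_n)$ for a skeleton $S$; let $s_k$ be the sign of $\eta_k$. Since $\Psi$ is very simple, $\eta_k$ is a $\wedge^{s_k}$-meet of a set $P_k$ of critical variables and of some terms without critical leaves. Let $\xi_k$ be the $\wedge^{s_k}$-meet of the latter. Each variable lies in exactly one $P_k$, so $\Psi$ is equivalent to \eqref{eq:pure} by Lemma \ref{lem:pure}. By Lemma \ref{lem:disjuncts}, \eqref{eq:pure} is equivalent to a pre-inverse correspondent $\Theta$ with $T(\theta_k)=\xi_k^\circ$. The new nodes of $\Psi$ and their conservative paths lie inside the $\xi_k$, and these terms reappear in $\Ineq(\Theta)$ with only their variables changed. Hence $\Theta$ is safe.
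\end{proof}

Item 1 is Theorem 5.8 of \cite{PP}. Items 1 and 2 contain its main result, Theorem 5.22, as well as Proposition 5.15. Item 3 contains Proposition 5.6, Corollary 5.9 and Lemma 5.18.

\begin{remark}
Each variable of $\Ineq(\Theta)$ has just one critical occurrence. So when Proposition \ref{prop:forth} is applied to it, each transposition adds exactly two nodes, and there is at most one transposition per new node. The inductive inequality computed from $\Theta$ thus has at most three times as many nodes as $\Ineq(\Theta)$.
\end{remark}

\section{More examples}
\label{sec:examples}

\begin{example}[Safety is strictly more general]\label{ex:safe}
Let $\FF=\{\otimes\}$, with $\otimes$ binary and monotone, and let $\GG=\{\bs\}$. The residual $\circ$ of $\bs$ is new, and a conservative path can pass through its second coordinate only. The sentence
\[
\forall\nj\,\forall\nk\,\forall\cm\,(\nj\circ\nk\leq\cm\mand\nk\circ\nj\leq\cm\Rightarrow\nj\otimes\nk\leq\cm)
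\]
is a safe correspondent. Up to meetands $\top$, its inequality is $p\otimes q\leq(p\circ q)\vee(q\circ p)$. This is not crypto-inductive. Indeed, Definition \ref{def:crypto} requires $p$ and $q$ to be comparable, while condition (ii) excludes $p>q$ at the first $\circ$ and $q>p$ at the second. Nevertheless, two transpositions give
\[
(p\wedge(q\bs b))\otimes(q\wedge(p\bs a))\leq a\vee b,
\]
which is inductive with $\varepsilon$ constantly $+$ and $p,q<a,b$. Both old variables survive.
\end{example}

\begin{example}[The conventions of Remark \ref{rem:conventions}]\label{ex:conventions}
If $S$ could contain a node $+\vee$, then
\[
\forall\nj\,\forall\nk\,(\nj\leq\Diamond_1\top\mand\nk\leq\Diamond_2\top\Rightarrow\nj\vee\nk\leq\bot)
\]
would be admitted. It says that $\Diamond_1\top=\bot$ or $\Diamond_2\top=\bot$. This is not preserved by products of two-element algebras, so no inequality defines it. If inner bound variables could serve as parameters, then
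\[
\forall\nj\,\big(\forall\nk\,(\nk\leq{\rhd}\nk\Rightarrow\nj\leq{\rhd}\nk)\Rightarrow\nj\leq\bot\big)
\]
would be admitted. In a Kripke frame, let ${\rhd}Y$ be the set of points with no successor in $Y$. The sentence then says that every point has an irreflexive successor. It holds in the complex algebra of the integers with the successor relation, and fails in the two-element subalgebra. Again, no inequality defines it.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

\paragraph{Contributions.} The inverse correspondence theorem of \cite{PP} and its converse follow from transposition together with the density of $X^+$ and $X^-$. The dependency order of the resulting axiom need not be supplied in advance: it is the order in which the fresh variables are introduced. The translations between inequalities hold in all residuated algebras, and perfectness is used only in Lemma \ref{lem:approx}.

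\paragraph{Future work.} Example \ref{ex:safe} separates safe correspondents from inverse correspondents syntactically. We have not determined whether the two classes also differ up to equivalence. It would also be natural to apply transposition to the first order shapes of \cite{DLE}, which exploit distributivity and have not been considered here.

\end{document}
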